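# Turán numbers of Berge trees: a proof of the Győri–Salia–Tompkins–Zamora conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Győri, Salia, Tompkins and Zamora conjectured that, for $r\ge k+1$, every $n$-vertex $r$-uniform multi-hypergraph with more than $(k-1)n/r$ edges contains a Berge copy of every $k$-edge tree. We prove this conjecture, including its description of the extremal examples. For simple hypergraphs we obtain sharp bounds when $r=k-1$ and when $r\ge 2k-3$. The latter bound was previously known for $r\ge k(k-2)$. The main tool is a weighted inequality proved by combining random edge orderings with exterior algebra.

## 1. Introduction

Hypergraphs are finite and may have repeated edges unless they are called *simple*. For $H=(V,E)$, let $E(v)$ be the set of edges containing $v$, and let $d(v)=|E(v)|$. A *Berge copy* of a graph $T$ is a pair of injections $\varphi:V(T)\to V$ and $\psi:E(T)\to E$ such that $\varphi(x),\varphi(y)\in\psi(xy)$ for all $xy\in E(T)$. Let $\mathrm{ex}_r(n,T)$ be the maximum number of edges in a simple $r$-uniform hypergraph on $n$ vertices with no Berge copy of $T$. Define $\mathrm{ex}^{\rm multi}_r(n,T)$ in the same way, allowing repeated edges.

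### Previous results

Let $T$ be a tree with $k$ edges.

* **Paths.** Győri, Katona and Lemons [4] proved $\mathrm{ex}_r(n,T)\le\frac{k-1}{r+1}n$ for $r\ge k\ge3$, and $\mathrm{ex}_r(n,T)\le\frac nk\binom kr$ for $k>r+1>3$. Davoodi, Győri, Methuku and Tompkins [1] proved $\mathrm{ex}_{k-1}(n,T)\le n$ for $k\ge3$. Zhao and Zhang [10] strengthened these results to a localized, weighted inequality.
* **Small uniformity.** Gerbner, Methuku and Palmer [2] proved $\mathrm{ex}_r(n,T)\le\frac nk\binom kr$ for all trees when $k>r+1>3$. They assumed the Erdős–Sós conjecture, which is now a theorem [3, 8]. For $r\ge k-1$ their argument gives only $(k-1)n/2$. They also proved the bound $(\Delta(T)-1)n$ for $r\ge k$, and the bound $(k-1)n/r$ for stars when $r\ge k-1$.
* **Large uniformity.** Győri, Salia, Tompkins and Zamora [6] proved $\mathrm{ex}^{\rm multi}_r(n,T)\le\frac{k-1}{r}n$ for $r\ge(k-1)(k-2)$. For non-stars they proved $\mathrm{ex}_r(n,T)\le\frac{k-1}{r+1}n$ for $r\ge k(k-2)$.

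Conjecture 1 of [6] asserts that the multi-hypergraph bound holds for all $r\ge k+1$. It also asserts that, for non-stars, equality holds only for $n/r$ disjoint edges of multiplicity $k-1$. The path case was proved in [5]. The range cannot be extended: if $r\le k$, a single edge of arbitrary multiplicity contains no Berge copy of $T$.

### New results

Our first theorem proves the conjecture, and does not require uniformity. The case $k=1$ is trivial.

**Theorem 1.** Let $T$ be a tree with $k\ge2$ edges. Let $H$ be an $n$-vertex hypergraph with no Berge copy of $T$, all of whose edges have size at least $k+1$. Then
$$\sum_{e\in E}|e|\le(k-1)n.$$
If $T$ is not a star, equality holds if and only if every component of $H$ is a single edge of multiplicity $k-1$.

**Theorem 2.** Let $T$ be a tree with $k\ge3$ edges.

**(a)** If $r\ge k-1$, then $\mathrm{ex}_r(n,T)\le\frac{k-1}{r}n$. In particular, $\mathrm{ex}_{k-1}(n,T)\le n$.

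**(b)** If $r\ge2k-3$ and $T$ is not a star, then $\mathrm{ex}_r(n,T)\le\frac{k-1}{r+1}n$.

Part (a) is sharp when $r=k-1$ and $k\mid n$, by disjoint complete hypergraphs on $k$ vertices. Part (b) is sharp when $(r+1)\mid n$, by disjoint $(r+1)$-sets each containing $k-1$ edges. For simple hypergraphs with $k\le r\le2k-4$ we do not determine the exact constant. In that range, (a) is within a factor $1+1/r$ of the latter construction.

The method also gives a tree-embedding theorem for bipartite graphs.

**Theorem 3.** Let $S$ be a tree with colour classes of sizes $q,t\ge1$. Let $G$ be a bipartite graph with parts $X,Y$. If every vertex of $Y$ has degree at least $q$ and $e(G)>(t-1)|X|$, then $G$ contains $S$ with its first class in $X$ and its second class in $Y$.

### Methods and credit

Our starting point is the approach of Zhao and Zhang [10]. They replace the extremal bound by a localized weighted inequality, and rotate the end of a path to find a "good set" that can be deleted inductively. Proposition 9 is our localized inequality for trees, and Section 5 carries out the rotation and deletion.

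Random orderings and the rearrangement in Lemma 5 come from GPT-6 Astra's proof of the Erdős–Sós conjecture [3]; see Riordan and Scott [8]. Ordering the hyperedges keeps the edges of a copy distinct, but not its vertices. The main new step is to keep the vertices distinct, with no loss in the count, by measuring families of copies by dimensions in an exterior algebra. Wedge products of vectors in general position go back to Lovász [7]; for leading monomials see Scott and Wilmer [9]. Claim 2 in Section 5 adapts the cluster argument of [6].

## 2. Two lemmas

Fix $q\ge1$ and put $L=\mathbb R^q$. Assign distinct points $\xi_v$ of the curve $(1,s,\dots,s^{q-1})$ to the vertices $v\in V$. Any $q$ or fewer of these vectors are linearly independent.

Let $K_v^p$ be the kernel of $\omega\mapsto\xi_v\wedge\omega$ on $\Lambda^pL$. Then $K_v^0=0$, and for $1\le p\le q$,
$$K_v^p=\xi_v\wedge\Lambda^{p-1}L\cong\Lambda^{p-1}(L/\langle\xi_v\rangle),\qquad\dim K_v^p=\binom{q-1}{p-1}.\tag{1}$$

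An ordered basis of a vector space gives a monomial basis of its $p$-th exterior power, indexed by $p$-sets. Order these sets $A$ by the value of $\sum_{i\in A}2^i$. The *leading set* of a nonzero element is the largest set with a nonzero coefficient. For a subspace $U$, let $\operatorname{in}U$ be the family of leading sets of its nonzero elements. We use two facts.

* By Gaussian elimination, $|\operatorname{in}U|=\dim U$.
* If $\omega_1,\omega_2$ have disjoint leading sets $A_1,A_2$, then $\omega_1\wedge\omega_2$ is nonzero and has leading set $A_1\cup A_2$. This holds because the value of a set is additive over disjoint unions.

For vertex weights $w$, write $w(A)=\sum_{v\in A}w(v)$.

**Lemma 4.** Let $e\subseteq V$ and $w:e\to[0,1]$ satisfy $w(e)\ge q$. Let $U$ be a subspace of $\Lambda^pL$, and put $h=\dim U/\binom qp$. Then

**(i)** $\displaystyle\sum_{v\in e}w(v)\frac{\dim(U\cap K_v^p)}{\binom{q-1}{p-1}}\le w(e)h$ if $1\le p\le q$;

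**(ii)** $\displaystyle\sum_{v\in e}w(v)\frac{\dim(\xi_v\wedge U)}{\binom{q-1}{p}}\ge w(e)h$ if $0\le p\le q-1$.

*Proof.* The vector $qw/w(e)$ has entries in $[0,1]$ summing to $q$. It is therefore a convex combination of indicator vectors of $q$-subsets of $e$. By linearity, we may assume that $|e|=q$ and $w\equiv1$.

Use $(\xi_v)_{v\in e}$ as a basis of $L$. The space $K_v^p$ is spanned by the monomials containing $v$. Hence every leading set of $U\cap K_v^p$ belongs to $\operatorname{in}U$ and contains $v$. This gives
$$\sum_{v\in e}\dim(U\cap K_v^p)\le p\dim U.$$
By rank–nullity, $\sum_{v\in e}\dim(\xi_v\wedge U)\ge(q-p)\dim U$. Now use $p\binom qp=q\binom{q-1}{p-1}$ and $(q-p)\binom qp=q\binom{q-1}{p}$. ∎

Order $E$ uniformly at random, and let $E_{<e}$ be the set of edges preceding $e$.

**Lemma 5.** Fix $e\in E$. Let $\mathcal P_1,\mathcal P_2,\mathcal P$ be families of subsets of $E\setminus\{e\}$. Suppose that $F_1\cup F_2\in\mathcal P$ whenever $F_1\in\mathcal P_1$ and $F_2\in\mathcal P_2$ are disjoint. Then
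$$\Pr(E_{<e}\notin\mathcal P)\le\Pr(E_{<e}\notin\mathcal P_1)+\Pr(E_{<e}\notin\mathcal P_2).$$

*Proof.* Consider an ordering with $E_{<e}\in\mathcal P_1\setminus\mathcal P$. Write it as $A\,B\,e\,C$, where $A$ is the shortest initial segment whose underlying set is in $\mathcal P_1$. Segments may be empty. The underlying set of $B$ is not in $\mathcal P_2$.

Map this ordering to $B\,e\,A\,C$, in which $E_{<e}\notin\mathcal P_2$. The map is injective, since $A$ can be recovered as the shortest segment immediately after $e$ whose underlying set is in $\mathcal P_1$. Thus $\Pr(E_{<e}\in\mathcal P_1\setminus\mathcal P)\le\Pr(E_{<e}\notin\mathcal P_2)$, which implies the lemma. ∎

## 3. The weighted inequality

Call $w:V\to[0,1]$ *admissible* if $w(e)\ge q$ for every edge $e$. Fix such a weighting.

A *pattern* is a tree whose two colour classes are called *point nodes* and *edge nodes*. A *copy* of a pattern maps point nodes injectively to $V$ and edge nodes injectively to $E$, taking adjacent nodes to incident pairs. The *wedge* of a copy is the exterior product of the vectors $\xi_v$ over the images $v$ of its point nodes. Its sign is irrelevant, and the empty product is $1$.

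Let $S$ be a rooted pattern with $p\le q$ point nodes. We define its *cost* $c(S)$ according to the type of the root.

**Point root.** For $v\in V$ and $F\subseteq E$, let $W_S(v,F)\subseteq K_v^p$ be spanned by the wedges of the copies that send the root to $v$ and all edge nodes into $F$. Put
$$g_S(v,F)=\frac{\dim W_S(v,F)}{\binom{q-1}{p-1}},\qquad c(S)=\sum_{e\in E}\sum_{v\in e}w(v)\,\mathbb E\big[1-g_S(v,E_{<e})\big].$$

**Edge root.** For $e\in E$ and $F\subseteq E\setminus\{e\}$, let $U_S(e,F)\subseteq\Lambda^pL$ be spanned by the wedges of the copies that send the root to $e$ and all other edge nodes into $F$. Put
$$h_S(e,F)=\frac{\dim U_S(e,F)}{\binom qp},\qquad c(S)=\sum_{e\in E}w(e)\,\mathbb E\big[1-h_S(e,E_{<e})\big].$$

Both $g_S$ and $h_S$ take values in $[0,1]$ and are nondecreasing in $F$.

**Proposition 6.** If $S$ has $j$ non-root edge nodes, then $c(S)\le j\,w(V)$.

*Proof.* We use induction on the number of nodes. A single node has cost $0$.

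**Case 1: the root has degree at least two.** Split $S$ into smaller rooted patterns $S_1,S_2$ sharing only the root, with $p_1,p_2$ point nodes. It suffices to prove
$$c(S)\le c(S_1)+c(S_2).\tag{2}$$

Suppose first that the root is an edge node, so that $p=p_1+p_2$. Fix $e$. For disjoint $F_1,F_2\subseteq E\setminus\{e\}$,
$$U_{S_1}(e,F_1)\wedge U_{S_2}(e,F_2)\subseteq U_S(e,F_1\cup F_2).$$
Indeed, if two of the relevant copies use a common vertex, the product of their wedges is zero. Otherwise their union is a copy of $S$.

Fix a basis of $L$ and disjoint sets $A_1,A_2\subseteq[q]$ of sizes $p_1,p_2$. By the product rule for leading sets, Lemma 5 applies to
$$\mathcal P_i=\{F:A_i\in\operatorname{in}U_{S_i}(e,F)\},\qquad\mathcal P=\{F:A_1\cup A_2\in\operatorname{in}U_S(e,F)\}.$$
Average its conclusion over all such pairs $(A_1,A_2)$. Each of $A_1$, $A_2$ and $A_1\cup A_2$ is uniformly distributed among the sets of its size. Since $|\operatorname{in}U|=\dim U$, we obtain
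$$\mathbb E[1-h_S(e,E_{<e})]\le\sum_{i=1}^2\mathbb E[1-h_{S_i}(e,E_{<e})].$$
Multiplying by $w(e)$ and summing gives (2).

Now suppose that the root is a point node, and fix $v\in e$. Under the isomorphism (1), $W_S(v,F)$ is spanned by the products of the non-root vectors of its copies, taken in $L/\langle\xi_v\rangle$. The same is true for $S_1$ and $S_2$. Apply the preceding argument in this $(q-1)$-dimensional space, using sets of sizes $p_1-1$ and $p_2-1$, whose sum is $p-1$. It gives
$$\mathbb E[1-g_S(v,E_{<e})]\le\sum_{i=1}^2\mathbb E[1-g_{S_i}(v,E_{<e})].$$
Multiplying by $w(v)$ and summing again gives (2).

In the two remaining cases the root has degree one. Let $S'$ be obtained by deleting the root and making its neighbour the new root.

**Case 2: the root is an edge node of degree one.** For $v\in e$ and $F\subseteq E\setminus\{e\}$, we have $W_{S'}(v,F)\subseteq U_S(e,F)\cap K_v^p$. Lemma 4(i) gives
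$$\sum_{v\in e}w(v)g_{S'}(v,F)\le w(e)h_S(e,F).\tag{3}$$
Hence $c(S)\le c(S')\le j\,w(V)$.

**Case 3: the root is a point node of degree one.** For $v\in e$ and $F\subseteq E\setminus\{e\}$,
$$\xi_v\wedge U_{S'}(e,F)\subseteq W_S(v,F\cup\{e\}).$$
Indeed, a copy of $S'$ that uses $v$ contributes zero, and any other copy extends to $S$. Lemma 4(ii), applied in degree $p-1$, gives
$$w(e)h_{S'}(e,F)\le\sum_{v\in e}w(v)g_S(v,F\cup\{e\}).$$
For each ordering and each vertex $v$, monotonicity gives
$$\sum_{e\in E(v)}\big(g_S(v,E_{<e}\cup\{e\})-g_S(v,E_{<e})\big)\le1.$$
Together these imply $c(S)\le c(S')+w(V)$. Since $S'$ has $j-1$ non-root edge nodes, the induction is complete. ∎

*Proof of Theorem 3.* Regard the neighbourhoods of the vertices of $Y$ as the edges of a hypergraph on $X$. Then $w\equiv1$ is admissible. Regard $S$ as a pattern with $q$ point nodes and $t$ edge nodes, rooted at an edge node. If it has no copy, then $h_S\equiv0$, and so $e(G)=c(S)\le(t-1)|X|$. ∎

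**Remark.** Theorem 3 implies the Loebl–Komlós–Sós conjecture for bipartite host graphs. Let $T$ have $k$ edges and a smaller colour class of size $t$. Suppose that an $n$-vertex bipartite graph with parts $V_1,V_2$ has more than $(t-1)n/k$ vertices of degree at least $k$; note that $(t-1)/k<1/2$. Let $Y_i$ be the set of these vertices in $V_i$. For some $i$ we have $k|Y_i|>(t-1)|V_{3-i}|$. Theorem 3, with $Y=Y_i$ and $X=V_{3-i}$, then gives a copy of $T$.

## 4. Berge trees

From now on, $T$ is a tree with $k\ge2$ edges and $\ell$ leaves, and $q=k+1-\ell$ is its number of internal vertices.

Let $T^*$ be the pattern whose point nodes are the internal vertices of $T$ and whose edge nodes are all the edges of $T$, with adjacency given by incidence. A *weak copy* of $T$ is a copy of $T^*$. Its *leaf hyperedges* are the images of the $\ell$ edges of $T$ that contain a leaf.

**Lemma 7.** A weak copy with vertex image $I$ extends to a Berge copy of $T$ in each of the following cases:

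1. every edge of $H$ has size at least $k+1$;
2. $H$ is simple and $r$-uniform, with $r\ge k$;
3. $H$ is simple and $(k-1)$-uniform, $\ell\ge3$, and the union of $I$ and the leaf hyperedges has more than $k$ vertices.

*Proof.* By Hall's theorem, it suffices to check that, for $1\le j\le\ell$, any $j$ leaf hyperedges together with $I$ cover at least $q+j$ vertices. We always have $q+j\le k+1$, which settles case 1.

In case 2, one edge covers at least $k\ge q+1$ vertices, and two cover at least $k+1$.

In case 3, one edge covers $k-1\ge q+1$ vertices. Two cover at least $k$, which suffices for $2\le j<\ell$. The case $j=\ell$ is the hypothesis. ∎

When $T$ is not a star, its internal vertices span a tree with at least two leaves. Choose two of these, $x$ and $z$, adjacent in $T$ to $b$ and $a$ leaves respectively, where $b\le a$. Let $y$ be the internal neighbour of $x$; possibly $y=z$. We have
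$$1\le b\le a,\qquad 2b\le k-1,\qquad b\le k-2.\tag{4}$$

Root $T^*$ at the edge node $xy$. Split it at the root into $S_x$, containing $x$, and $S_y$, containing $y$. These patterns have $b$ and $k-1-b$ non-root edge nodes, respectively.

**Proposition 8.** Suppose that $H$ has $n$ vertices, has no weak copy of $T$, and has all edges of size at least $q+1$. Then $\sum_e|e|\le(k-1)n$. If $T$ is not a star and equality holds, then every component is a single edge of multiplicity $k-1$.

*Proof.* The inequality is Theorem 3, applied to $T^*$ and the incidence graph of $H$.

Suppose that $T$ is not a star and equality holds. Equality then holds in each component, so assume that $H$ is connected. Take $w\equiv1$, and let $S_x'$ be $S_x$ with its root deleted, rooted at $x$. By (2), (3) and Proposition 6,
$$(k-1)n=c(T^*)\le c(S_x)+c(S_y)\le c(S_x')+c(S_y)\le(k-1)n.$$
Thus $c(S_x)=c(S_x')$. Every $F\subseteq E\setminus\{e\}$ occurs as $E_{<e}$ with positive probability. Therefore (3), with $S=S_x$, is an equality for all $e$ and $F$.

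Let $J$ be the set of vertices of $e$ lying in at least $b$ edges of $F$. Then $U_{S_x}(e,F)$ is spanned by $\{\xi_v:v\in J\}$, so equality in (3) reads
$$|J|=|e|\,\frac{\min(|J|,q)}q.$$
Since $|e|>q$, this forces $J=\varnothing$ or $J=e$.

Choose $v$ with $d(v)\ge k-1\ge b+1$. Given distinct $e,f\in E(v)$, choose a $b$-element set $F\subseteq E(v)\setminus\{e\}$ containing $f$. Then $v\in J$, so $J=e$, and hence $e\subseteq f$. Thus all edges at $v$ have the same underlying set. Every vertex of that set has degree at least $d(v)$, so the same argument applies to it. By connectivity, $H$ is a single repeated edge, and its multiplicity must be $k-1$. ∎

*Proof of Theorem 1.* Apply Lemma 7 and Proposition 8. Conversely, a disjoint union of edges of multiplicity $k-1$ attains equality. It has no Berge copy of $T$, since each component has only $k-1$ edges. ∎

For simple hypergraphs we need a localized refinement. Let $T$ be a non-star. A *partial copy* is a copy of the pattern obtained from $T^*$ by deleting the $b$ leaf edges at $x$. It uses $q$ vertices and $k-b$ edges. Call an incidence $(v,e)$ *terminal* if some partial copy sends $x$ to $v$ and $xy$ to $e$. Let $\tau(v)\le d(v)$ be the number of terminal incidences at $v$.

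**Proposition 9.** Suppose that $H$ has no isolated vertices and no weak copy of the non-star $T$. For every admissible $w$,
$$\sum_{v\in V}w(v)\left[d(v)-(k-1)+b\left(1-\frac{\tau(v)}{d(v)}\right)\right]\le0.\tag{5}$$

*Proof.* The pattern $S_y$ has $q-1$ point nodes. Proposition 6 and Lemma 4(ii) give
$$
\begin{aligned}
\sum_vw(v)d(v)-(k-1-b)w(V)
&\le\sum_ew(e)\,\mathbb E\,h_{S_y}(e,E_{<e})\\
&\le\sum_e\sum_{v\in e}w(v)\,\mathbb E\dim\big(\xi_v\wedge U_{S_y}(e,E_{<e})\big).
\end{aligned}
$$
Each dimension on the right is $0$ or $1$. If it is $1$, there is a partial copy sending $x$ to $v$, $xy$ to $e$, and all other edge nodes into $E_{<e}$. In that event $(v,e)$ is terminal. Moreover, fewer than $b$ edges of $E(v)$ follow $e$, since otherwise the partial copy would extend to a weak copy.

The probability that fewer than $b$ edges of $E(v)$ follow $e$ is at most $b/d(v)$. The right side is therefore at most $\sum_vw(v)\,b\,\tau(v)/d(v)$, which gives (5). ∎

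## 5. Good sets and rotations: proof of Theorem 2(b)

For paths the result is in [4], so assume $\ell\ge3$. Then $\ell\ge b+2$: this is clear for $b=1$, and follows from $\ell\ge2b$ otherwise. Hence $q\le k-1-b$. Put
$$\lambda=\frac{k-1}{r+1}\le\frac12,\qquad\mu(H)=\sum_v\min\{1,d(v)/b\}.$$
Since $\mu(H)\le|V|$, by Lemma 7 it suffices to prove the following.

> Every simple $r$-uniform hypergraph $H$ with no weak copy of $T$ satisfies $|E|\le\lambda\mu(H)$.

Let $H$ be a counterexample with the fewest edges and with no isolated vertices. Call a nonempty set $F\subseteq E$ *good* if deleting these edges decreases $\mu$ by at least $|F|/\lambda$. Deleting a good set would leave a smaller counterexample, so $H$ has no good set.

Call a vertex *small* if its degree is at most $b$, and *large* otherwise. Call $u$ a *twin* of $v$ if $E(u)=E(v)$; this includes $u=v$.

**Claim 1.** Every edge contains at least $2q$ large vertices.

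*Proof.* Deleting an edge with $s$ small vertices decreases $\mu$ by $s/b$. Hence $s<b/\lambda$, and
$$r-s>(r+1)\frac{k-1-b}{k-1}-1\ge2(k-1-b)-1\ge2q-1.\qquad∎$$

**Claim 2.** A vertex $v$ of degree $k-1$ has at most $q-2$ twins.

*Proof.* Suppose that $v$ has at least $q-1$ twins. Let $u$ be a large vertex in an edge $e\in E(v)$. We first show that $E(u)\subseteq E(v)$.

If not, send $x$ to $u$ and $xy$ to $e$. Send the leaf edges at $x$ to $b$ edges of $E(u)\setminus\{e\}$, at least one of them outside $E(v)$. At least $k-1-b$ edges of $E(v)$ remain. Use these for the other edges of $T$, and use twins of $v$ for the other $q-1$ internal vertices. This gives a weak copy, a contradiction.

Let $p$ be the number of large vertices covered by $E(v)$. Let $s$ be the number of incidences between small vertices and edges of $E(v)$. By the preceding paragraph, deleting $E(v)$ decreases $\mu$ by $p+s/b$. This is at least $r+1$:

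* If $p\ge r+1$, there is nothing to prove.
* If $p=r$, simplicity implies that at most one edge of $E(v)$ has no small vertex. Hence $s\ge k-2\ge b$.
* If $p\le r-1$, then $s\ge(k-1)(r-p)\ge2b(r-p)$ by (4). Hence $p+s/b\ge2r-p\ge r+1$.

Since $r+1=|E(v)|/\lambda$, the set $E(v)$ is good, a contradiction. ∎

Call a terminal incidence $(v,e)$ *critical* if $d(v)=k-1$. Say that $v$ *controls* $u$ if $E(u)\subseteq E(v)$ or $d(u)\le k-3$.

**Claim 3.** If $(v,e)$ is critical, then $e$ contains at most $q$ vertices of degree $k-1$. It also contains at least $q$ large vertices that have degree at most $k-2$ and are controlled by $v$.

*Proof.* Take a partial copy witnessing that $(v,e)$ is terminal, with vertex image $I$ and edge image $\mathcal K$. There are at most $b-1$ edges at $v$ outside $\mathcal K$, since the copy does not extend. As $|\mathcal K|=k-b$ and $d(v)=k-1$, it follows that $\mathcal K\subseteq E(v)$.

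We show that $v$ controls every $u\in e\setminus I$. Remove the images of the $a$ leaf edges at $z$ from $\mathcal K$, leaving a set $\mathcal K_0$ of $k-a-b$ edges. Rotate the copy by moving $x$ to $u$ and $z$ to $v$. This preserves all remaining incidences, because $u\in e$ and $v$ belongs to every edge of $\mathcal K_0$. There are exactly $a+b-1$ edges at $v$ outside $\mathcal K_0$.

Suppose $E(u)\not\subseteq E(v)$. If $u$ has at least $b$ edges outside $\mathcal K_0$, choose $b$ of them, including one outside $E(v)$. At least $a$ unused edges remain at $v$, and we obtain a weak copy. Therefore
$$1\le|E(u)\setminus\mathcal K_0|\le b-1.$$
It follows that $a\ge b\ge2$ and $d(u)\le k-a-1\le k-3$. So $v$ controls $u$ in either case.

A vertex controlled by $v$ is either a twin of $v$ or has degree at most $k-2$. If $e\setminus I$ contains no twin of $v$, both assertions follow from $|I|=q$ and Claim 1.

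Otherwise let $v'\in e\setminus I$ be a twin of $v$. It belongs to every edge of $\mathcal K$, so it can replace any vertex of $I\setminus\{v\}$ in the original partial copy. Applying the preceding argument to these modified copies shows that $v$ controls every vertex of $e$. Both assertions now follow from Claims 1 and 2. ∎

By Claim 3, we can greedily assign a *helper* $u\in e$ to each critical incidence $(v,e)$ so that:

* $u$ is large, has degree at most $k-2$, and is controlled by $v$;
* different critical incidences on the same edge have different helpers.

Let $\nu(u)$ be the number of incidences helped by $u$, and let $\kappa(u)$ be the number of critical incidences at $u$. Then $\nu(u)\le d(u)$ and $\sum_u\nu(u)=\sum_u\kappa(u)$.

Put $\varepsilon=1/(2(k-1))$, and define $w:V\to[0,1]$ by
$$
w(u)=\begin{cases}
0&\text{if $u$ is small},\\
\frac12&\text{if $u$ is large and }d(u)\le k-3,\\
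\frac12-\varepsilon\nu(u)&\text{if $u$ is large and }d(u)=k-2,\\
1&\text{if }d(u)\ge k-1.
\end{cases}
$$

We check that $w$ is admissible. Fix an edge $f$. Each deduction of $\varepsilon$ at a vertex $u\in f$ comes from a critical incidence $(v,e)$ helped by $u$. Since $d(u)=k-2$ and $v$ controls $u$, we have $E(u)\subseteq E(v)$, and so $v\in f$. This vertex $v$ has weight $1$ and causes at most $k-1$ deductions, totalling at most $1/2$. Thus $w(f)$ is at least half the number of large vertices in $f$. Claim 1 gives $w(f)\ge q$.

Let $\Phi(u)$ be the summand for $u$ in (5), including the factor $w(u)$, and put
$$D(u)=d(u)-\lambda r\min\{1,d(u)/b\}.$$
We claim that
$$D(u)\le\Phi(u)+\varepsilon\big(\kappa(u)-\nu(u)\big)\qquad\text{for every }u.\tag{6}$$

Note that $\lambda r=k-1-\lambda\ge b$. If $u$ is small, then $D(u)\le0$ and the right side of (6) is zero. If $u$ is large, then $D(u)\le d(u)-(k-1)+\frac12$, and there are four cases.

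* If $d(u)\ge k$, any partial copy sending $x$ to $u$ would extend to a weak copy. Hence $\tau(u)=\kappa(u)=\nu(u)=0$, and $\Phi(u)=d(u)-(k-1)+b$.
* If $d(u)=k-1$, then $\kappa(u)=\tau(u)$ and $\nu(u)=0$. Also $\Phi(u)=b\big(1-\frac{\kappa(u)}{k-1}\big)\ge\frac12-\varepsilon\kappa(u)$.
* If $d(u)=k-2$, then $\Phi(u)\ge-w(u)=-\frac12+\varepsilon\nu(u)$.
* If $d(u)=k-1-j$ with $j\ge2$, then $\Phi(u)-\varepsilon\nu(u)\ge-\frac j2-\frac12\ge-j+\frac12$.

Each case gives (6). Summing (6) and applying Proposition 9 yields
$$r\big(|E|-\lambda\mu(H)\big)=\sum_uD(u)\le\sum_u\Phi(u)\le0.$$
This contradicts the choice of $H$ and proves Theorem 2(b). ∎

## 6. Proof of Theorem 2(a)

For $r\ge k$, apply Lemma 7 and Proposition 8. Now let $r=k-1$. The bound $\mathrm{ex}_{k-1}(n,T)\le n$ is known for paths [1] and stars [2], so assume that $T$ is neither. Then $\ell\ge3$, $k\ge4$ and $r\ge q+1$.

It suffices to consider a connected, simple, $r$-uniform hypergraph $H$ with no Berge copy of $T$. If $H$ has no weak copy, Proposition 8 gives the bound. Suppose instead that it has a weak copy, with vertex map $\varphi$ and edge map $\psi$. By Lemma 7, its vertex image and all its leaf hyperedges lie in a set $Z$ of $k$ vertices. We show that $V(H)=Z$, which gives $|E(H)|\le k=|V(H)|$.

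Choose a leaf edge $f_0$ of $T$ such that the other leaf edges do not all have the same internal end. This is possible because $\ell\ge3$ and $T$ is not a star. Let $x_0$ be the internal end of $f_0$.

**Matching claim.** Let $\varphi'$ be any injection of the internal vertices of $T$ into $Z$. Let $\mathcal D$ be a set of $j\ge3$ edges of $T$ containing every leaf edge other than $f_0$. Then any $j$ hyperedges contained in $Z$ can be matched to $\mathcal D$ so that each hyperedge contains the $\varphi'$-images of the internal ends of its partner.

*Proof.* Each of these hyperedges omits exactly one vertex of $Z$, and different hyperedges omit different vertices. By the choice of $f_0$, each hyperedge is suitable for at least one member of $\mathcal D$. Two hyperedges are both unsuitable for at most one tree edge, so together they have at least $j-1\ge2$ possible partners. No tree edge is unsuitable for three hyperedges. Hall's theorem applies. ∎

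Let $R$ be the set of edges $f$ of $T$ with $\psi(f)\not\subseteq Z$. It contains no leaf edge. Suppose that $R\ne\varnothing$, and choose $f\in R$ and $\varphi'$ as follows.

* If some edge of $R$ contains $x_0$, take it as $f$ and put $\varphi'=\varphi$.
* Otherwise choose a vertex $x_1$ of degree one in the forest $R$, and let $f$ be its edge in $R$. Obtain $\varphi'$ by exchanging the images of $x_0$ and $x_1$.

In both cases $\varphi'(x_0)\in\psi(f)$, and $\psi$ remains valid on $R\setminus\{f\}$. Keep those assignments, and assign $\psi(f)$ to $f_0$. There remain $k-|R|\ge\ell\ge3$ tree edges. The matching claim assigns to them the $k-|R|$ original hyperedges contained in $Z$.

The resulting weak copy has two leaf hyperedges whose union is $Z$, and another that is not contained in $Z$. Lemma 7 gives a Berge copy of $T$, a contradiction. Hence $R=\varnothing$, so $Z$ contains $k$ hyperedges.

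Finally, suppose that a hyperedge $e$ meets $Z$ but is not contained in it. Choose an injection $\varphi'$ into $Z$ with $\varphi'(x_0)\in e$, and assign $e$ to $f_0$. The matching claim assigns hyperedges inside $Z$ to the other $k-1\ge3$ tree edges. Lemma 7 again gives a Berge copy of $T$. Thus no such $e$ exists, and connectivity gives $V(H)=Z$. ∎
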